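\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,a4wide}
\usepackage{natbib}
\numberwithin{equation}{section}
\renewcommand{\L}{\mathbb{L}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathcal C}
\newcommand{\e}{\epsilon}
\newcommand{\1}{\mathbf 1}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}

\title{Nonparametric Bayesian estimation of multivariate Hawkes processes from count data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a linear multivariate Hawkes process on $[0,T]$ of which only the numbers of events in bins of width $\Delta$ are recorded. We first prove that, for every $\Delta$, the law of the counts determines the spontaneous rates and all the interaction functions. No smoothness or support condition is needed, and the interactions may be much shorter than a bin. We then derive posterior concentration rates and minimax lower bounds. For compactly supported $\beta$-H\"older interaction functions, the minimax $\L_1$-rate is $T^{-\beta/(2\beta+1)}+\Delta^\beta$ when $\Delta$ is polynomially small. It is $(\log\log T/\log T)^{\beta/(\beta+1)}$ when $\Delta$ is fixed and there are at least two components. For growing bins, uniformly consistent estimation is possible if and only if $\log\Delta=o(\log T)$. A single prior, which depends neither on $T$ nor on $\Delta$, attains these rates.
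\end{abstract}

\section{Introduction}

The nonparametric theory of Hawkes processes has been developed for exactly observed event times. In many applications the data are counts per time bin. This paper determines what can be learnt about the interaction functions from such data, and shows that Bayesian procedures learn it at the optimal rate.

\subsection{Hawkes processes and count data}

A linear Hawkes process $N=(N^k)_{k\le K}$ \citep{H71} has conditional intensities
\begin{equation}\label{intensity}
\lambda^k_t(f)=\nu_k+\sum_{\ell=1}^K\int_{-\infty}^{t^-}h_{\ell,k}(t-u)\,dN^\ell_u ,\qquad f=\big((\nu_k)_k,(h_{\ell,k})_{\ell,k}\big).
\end{equation}
The spontaneous rates $\nu_k$ are positive, and the interaction functions $h_{\ell,k}$ are non-negative and integrable on $(0,\infty)$. A stationary version exists when the matrix $\rho$ with entries $\rho_{\ell,k}=\int h_{\ell,k}$ has spectral radius ${\rm Sp}(\rho)<1$. This matrix gives the connectivity graph, while the shape of $h_{\ell,k}$ gives the delays of the interactions, such as synaptic delays or generation intervals.

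For exact event times, frequentist nonparametric estimators were analysed by \citet{RS10} and \citet{HRR15}. The first posterior concentration rates are due to \citet{DRR20}, who obtained the $\L_1$-rate $T^{-\beta/(2\beta+1)}$, up to logarithmic factors, for $\beta$-H\"older interaction functions. Their theory has been extended to nonlinear processes \citep{SRR24}, to high dimension \citep{RRS25} and to Bernstein--von Mises theorems \citep{DR26}.

However, infections are reported by day or by week, transactions carry rounded time stamps, and neuronal activity is often recorded in frames longer than synaptic delays. \citet{K17} estimates the interaction functions from counts through an autoregressive approximation. It neglects excitation within a bin, so it requires $\Delta\to0$. For fixed $\Delta$, the available methods are parametric. \citet{CL22} prove consistency and asymptotic normality of Whittle's estimator, under the assumption that the aliased spectral density identifies the parameter. \citet{ZP22} develop a Bayesian method and prove identifiability for several parametric specifications. Other fitting methods are given by \citet{SCA22} and \citet{Riz22}. The graph alone has been approached through integrated cumulants \citep{Ach17} and through a discrete-time model with instantaneous effects \citep{Qia23}. To our knowledge, it was not known whether counts identify the interaction functions in the nonparametric model, and neither minimax rates nor posterior concentration rates were available.

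\subsection{Our contribution}

One might expect binning to erase the features of $h_{\ell,k}$ that are finer than $\Delta$. We show that it does not: the law of the counts determines $f$, for every $\Delta$ and every stationary linear Hawkes process.

The reason can be stated briefly. Suppose that an event is the only member of its cluster in its bin and in all earlier bins. Its distance $U$ to the end of the bin is hidden, but it is uniform a priori. The number of its children in later bins is Poisson with mean $\int_U^\infty h_{\ell,k}$. A Poisson mixture determines its mixing law, and a monotone function of a uniform variable is determined by its law. The proof extracts these mixtures from a record in which clusters overlap and parents are unknown.

We then quantify this result. For $\beta$-H\"older interaction functions, the minimax $\L_1$-risk behaves as follows, where $\alpha>0$ is arbitrary.
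\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{ll}
\hline
Bin width & Minimax risk\\
\hline
$\Delta\le T^{-\alpha}$ & of order $T^{-\beta/(2\beta+1)}+\Delta^\beta$\\
$\Delta$ fixed, $K\ge2$ & of order $(\log\log T/\log T)^{\beta/(\beta+1)}$\\
$1\le\Delta=T^{o(1)}$ & tends to zero\\
$\Delta\ge T^{\alpha}$ & bounded away from zero\\
\hline
\end{tabular}
\end{center}
The posterior distribution attains these rates. For fixed bins, the only assumption on a prior supported by a bounded stable parameter set is a prior mass condition. The posterior then recovers the delay distributions in Wasserstein distance, and it recovers $\nu$ and $\rho$ at a polynomial rate.

Several tools are borrowed. The posterior analysis follows \citet{GV07}, with tests built from concentration inequalities as in \citet{GN11}, and the Kullback--Leibler bound adapts a computation of \citet{DRR20}. Passing from moments to Wasserstein distances by polynomial approximation is an argument of \citet{KV17}. The rate $\log\log n/\log n$ for the mixing law of $n$ independent Poisson variables is due to \citet{Mia24}. Matching cumulants to rule out estimation at very coarse scales appears in \citet{Duv14} for compound Poisson processes.

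\subsection{Overview of the paper}

Section~\ref{sec:main} contains the identifiability result (Theorem~\ref{th:id}), the posterior concentration rates for coarse and fine bins (Theorems~\ref{th:coarse} and~\ref{th:fine}) and the minimax rates (Theorem~\ref{th:minimax}). Two priors are treated in Section~\ref{sec:priors}. All proofs are in Section~\ref{sec:proofs}.

\subsection{Notations and assumptions}

The dimension $K$ is fixed. Let $\F$ be the set of all parameters in \eqref{intensity} with ${\rm Sp}(\rho)<1$, and let $\P_f$ and $\E_f$ refer to the stationary process. The true parameter is $f_0=(\nu^0,h^0)$, with law $\P_0$. The bins and the counts are
$$B_j=[j\Delta,(j+1)\Delta),\qquad Y^k_j=N^k(B_j),\qquad j\in\mathbb Z .$$
We observe the counts $Y$ of the bins contained in $[0,T]$. The width $\Delta\le T$ may depend on $T$, and limits are taken as $T\to\infty$.

For the rates we fix $A>0$ and $r\in(0,1/2)$ and work on
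$$\F_r=\big\{f\in\F:\ r\le\nu_k\le1/r,\ \ {\rm support}(h_{\ell,k})\subset[0,A],\ \ \|h_{\ell,k}\|_\infty\le1/r,\ \ {\rm Sp}(\rho)\le1-r\big\}.$$
For $\beta,L>0$, $\F_r(\beta,L)$ is the subset on which each $h_{\ell,k}$ has $\beta$-H\"older norm at most $L$ on $[0,A]$. We write $|\cdot|$ for the sum of the absolute values of the entries of a vector or matrix, and
$$H_{\ell,k}(t)=\int_t^\infty h_{\ell,k},\qquad \|f-f'\|_p=|\nu-\nu'|+\sum_{\ell,k}\|h_{\ell,k}-h'_{\ell,k}\|_p,\qquad d_W(f,f')=\sum_{\ell,k}\int_0^A|H_{\ell,k}-H'_{\ell,k}| .$$
For probability densities, the last integral is the Wasserstein distance. We set $B(\e)=\{f\in\F_r:\|f-f_0\|_2\le\e\}$. The letters $c,C$ and the symbols $\lesssim,\gtrsim,\asymp$ involve positive constants that do not depend on $T$, $\Delta$ or the parameters $f$ under consideration.

\section{Main results}\label{sec:main}

\subsection{Identifiability}

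\begin{theorem}\label{th:id}
Let $\Delta>0$ and $f,f'\in\F$. If $(Y_j)_{j\in\mathbb Z}$ has the same law under $\P_f$ and $\P_{f'}$, then $\nu=\nu'$, and $h_{\ell,k}=h'_{\ell,k}$ almost everywhere for all $\ell,k$.
\end{theorem}

The theorem covers unbounded and heavy-tailed interaction functions, and graphs with arbitrary cycles.

\begin{remark}
Second-order information is not enough. If $h_{1,2}$ is the only non-null function and is supported by $[0,\Delta]$, the covariances of the counts vanish beyond lag one. The mean and the spectrum then provide only finitely many functionals of $h_{1,2}$.
\end{remark}

\subsection{Posterior convergence rates}

Let $p_f(Y)$ be the probability of the observed counts under $\P_f$. For a prior $\Pi$ on $\F_r$, which may depend on $T$, the posterior distribution is
$$\Pi(B\,|\,Y)=\frac{\int_Bp_f(Y)\,d\Pi(f)}{\int p_f(Y)\,d\Pi(f)} .$$
Our first rate is designed for fixed or growing bins.

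\begin{theorem}\label{th:coarse}
Let $f_0\in\F_r$ and assume that
$$s_T:=\frac{\log T}{\log(2+\Delta)}\to\infty .$$
Assume that $\Pi(B(\e_T))\ge e^{-c_1T\e_T^2}$ with $\e_T=T^{-\alpha}$, for some $c_1>0$ and $\alpha\in(0,1/2)$. Then there exist $c,M>0$ such that
$$\E_0\Big[\Pi\Big(d_W(f,f_0)\le M\frac{\log s_T}{s_T},\quad|\nu-\nu^0|+|\rho-\rho^0|\le e^{-cs_T}\,\Big|\,Y\Big)\Big]\to1 .$$
If moreover $f_0\in\F_r(\beta,L)$ and $\Pi$ is supported by $\F_r(\beta,L)$, then for some $M>0$,
$$\E_0\Big[\Pi\Big(\|f-f_0\|_1>M\Big(\frac{\log s_T}{s_T}\Big)^{\beta/(\beta+1)}\,\Big|\,Y\Big)\Big]\to0 .$$
\end{theorem}

For bounded $\Delta$, the rate for $d_W$ is $\log\log T/\log T$, and $e^{-cs_T}$ is at most a negative power of $T$. For any $\Delta$ allowed by the theorem and any fixed $f_0$, the graph $\{(\ell,k):\rho_{\ell,k}>1/s_T\}$ is the true graph with posterior probability tending to one.

Fine bins give polynomial rates. Let $\mathcal S_J$ be the set of functions that are polynomials of degree at most $\lceil\beta\rceil$ on each cell of a regular partition of $[0,A]$ with at most $J$ cells.

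\begin{theorem}\label{th:fine}
There exists $c_0>0$, depending only on $A$ and $\lceil\beta\rceil$, with the following property. Let $f_0\in\F_r(\beta,L)$, let $\e_T\to0$, and let $J_T$ be positive integers such that
$$J_T\Delta\le c_0,\qquad J_T^{-\beta}\lesssim\e_T,\qquad J_T\lesssim T\e_T^2 .$$
Assume that, for some $c_1,c_2>0$ and some $u_T\to\infty$,
\begin{itemize}
\item[(i)] $\Pi(B(\e_T))\ge e^{-c_1T\e_T^2}$;
\item[(ii)] $\Pi(\F_T^c)\le e^{-u_TT\e_T^2}$, where $\F_T$ is the set of $f\in\F_r$ such that every $h_{\ell,k}$ is within $\L_1$-distance $c_2\e_T$ of $\mathcal S_{J_T}$.
\end{itemize}
Then $\E_0[\Pi(\|f-f_0\|_1>w_T\e_T\,|\,Y)]\to0$ for every $w_T\to\infty$.
\end{theorem}

\subsection{Minimax rates}

Let
$$R(T,\Delta)=\inf_{\hat f}\ \sup_{f\in\F_r(\beta,L)}\E_f\|\hat f-f\|_1 ,$$
where the infimum is over all estimators based on $Y$.

\begin{theorem}\label{th:minimax}
Let $\beta,L>0$ and $\alpha\in(0,1)$.
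\begin{itemize}
\item[(a)] If $\Delta\le T^{-\alpha}$, then $R(T,\Delta)\asymp T^{-\beta/(2\beta+1)}+\Delta^\beta$.
\item[(b)] If $\alpha\le\Delta\le1/\alpha$ and $K\ge2$, then
$$R(T,\Delta)\asymp\Big(\frac{\log\log T}{\log T}\Big)^{\beta/(\beta+1)} .$$
For $K=1$, the same upper bound holds and $R(T,\Delta)\gtrsim(\log T)^{-3(\beta+1)}$.
\item[(c)] $R(T,\Delta)\to0$ if and only if $\log(2+\Delta)=o(\log T)$.
\end{itemize}
\end{theorem}

\begin{remark}
Subdividing the bins can only decrease $R$. Hence (a) shows that the rate $T^{-\beta/(2\beta+1)}$ of exact observations is attainable from counts if and only if $\Delta=O(T^{-1/(2\beta+1)})$.
\end{remark}

\begin{remark}
The proof of (b) also shows that the rate $\log\log T/\log T$ for $d_W$ is minimax when $K\ge2$. We do not determine the exact order of $R$ for $K=1$ and fixed $\Delta$, nor when $\Delta$ tends to $0$ or to $\infty$ more slowly than every power of $T$.
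\end{remark}

\subsection{Examples of prior models}\label{sec:priors}

\subsubsection{A prior that is optimal at every resolution covered by Theorem~\ref{th:minimax}}

Following \citet{GGV00}, let $\Pi_i$ be the uniform distribution on a minimal $2^{-i}$-net of $\F_r(\beta,L)$ for $\|\cdot\|_2$, and let $\Pi=\sum_{i\ge1}2^{-i}\Pi_i$. This prior depends neither on $T$ nor on $\Delta$.

\begin{cor}\label{cor:net}
For every $f_0\in\F_r(\beta,L)$, the posterior concentrates in $\|\cdot\|_1$ at the rates displayed in Theorem~\ref{th:minimax}(a) and (b). It is consistent whenever $\log(2+\Delta)=o(\log T)$.
\end{cor}

\subsubsection{Random histogram prior}

The next prior is close to the one used by \citet{DRR20} for neuronal interactions, and it does not involve $\beta$. The $\nu_k$ are uniform on $[r,1/r]$. Each $h_{\ell,k}$ is a regular histogram on $[0,A]$ with heights uniform on $[0,1/r]$. Its number of cells is $1+{\rm Poisson}(1)$, conditioned to be at most $J_{\max}$. All these variables are independent, and their joint law is finally conditioned on ${\rm Sp}(\rho)\le1-r$.

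\begin{cor}\label{cor:hist}
Let $f_0\in\F_r(\beta,L)$ with $\beta\le1$ and ${\rm Sp}(\rho^0)<1-r$. If $J_{\max}=\infty$ and $s_T\to\infty$, the first conclusion of Theorem~\ref{th:coarse} holds. If $\Delta\to0$ and $J_{\max}=\lfloor c_0/\Delta\rfloor$, the posterior concentrates in $\|\cdot\|_1$ at the rate $(\log T/T)^{\beta/(2\beta+1)}+\Delta^\beta$.
\end{cor}

\section{Proofs of Theorems}\label{sec:proofs}

We use the cluster representation of \citet{HO74}. Ancestors of type $\ell$ form a Poisson process of rate $\nu_\ell$. Each point of type $\ell$ at time $t$ has children of type $k$ according to an independent Poisson process with intensity $h_{\ell,k}(\cdot-t)$. A cluster $\xi$ consists of an ancestor and its descendants. The clusters are finite, they form a Poisson process with a translation invariant intensity measure $Q_f$, and $N$ is their superposition. We write $|\xi|$ for the number of points of $\xi$ and $\xi(I)$ for the number that lie in $I$. By Lemma~\ref{lem:moment} below, there exists $t_0>0$ such that for all $f\in\F_r$ and all intervals $I$,
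\begin{equation}\label{moment}
\int\xi(I)\,e^{t_0|\xi|}\,dQ_f(\xi)\le C|I| .
\end{equation}
For $f\in\F_r$, consecutive points of a cluster are at most $A$ apart.

The \emph{pattern} $y(\xi)$ of a cluster is the array of its counts by bin and by type. We set $\Lambda_f(y)=Q_f(y(\xi)=y)$. Let $z=(z_j^k)$ be indexed by a finite window of bins, and write $z^y=\prod(z_j^k)^{y_j^k}$, the product being over the window. For $|z_j^k|\le1$,
\begin{equation}\label{pgf}
\E_f[z^Y]=e^{\Phi_f(z)},\qquad\Phi_f(z)=\int\big(z^{y(\xi)}-1\big)\,dQ_f(\xi).
\end{equation}
A point of type $k$ has no child with probability $e^{-\sigma_k}$, where $\sigma_k=\sum_m\rho_{k,m}$. It is convenient to absorb these factors by setting
$$a_k=\nu_ke^{-\sigma_k},\qquad g_{\ell,k}=h_{\ell,k}e^{-\sigma_k},\qquad G_{\ell,k}(t)=\int_t^\infty g_{\ell,k},\qquad\gamma_{\ell,k}=G_{\ell,k}(0).$$
On $\F_r$, these quantities are bounded and $a_k\ge c$. Lemma~\ref{lem:sigma} recovers $\sigma$ from $\gamma$.

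\subsection{Proof of Theorem~\ref{th:id}}

By \eqref{pgf}, the law of the counts determines $\Phi_f$ for every window. For $y\ne0$, the coefficient of $z^y$ in $\Phi_f$ is the $Q_f$-mass of the clusters whose pattern agrees with $y$ on the window. This mass is finite, and it decreases to $\Lambda_f(y)$ as the window increases to $\mathbb Z$. So the law of the counts determines $\Lambda_f$.

The ancestor is the earliest point of a cluster. It therefore lies in $B_0$ exactly when the pattern starts in $B_0$. Among such clusters,
\begin{equation}\label{small}
Q_f(\text{one point, of type }k)=\Delta a_k,\qquad Q_f(\text{two points, both of type }k)=\Delta a_k\gamma_{k,k}.
\end{equation}
Hence $\Lambda_f$ determines $a_k$ and $\gamma_{k,k}$.

Fix $\ell$ and $k$, possibly equal. For a cluster $\xi$ with an ancestor of type $k$, let
$$Z(z)=e^{\sigma_k}\,\E\big[z^{|\xi|}\1\{\text{all points of $\xi$ have type }k\}\big],\qquad|z|\le1 .$$
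Conditioning on the children of the ancestor gives $Z=z\exp(\gamma_{k,k}Z)$. Thus, near $0$, $Z$ is the inverse of $x\mapsto xe^{-\gamma_{k,k}x}$.

Fix $j\ge1$. Let $\pi_m$ be the total $\Lambda_f$-mass of the patterns made of one point of type $\ell$ in $B_0$, of $m$ points of type $k$ in $\bigcup_{i\ge j}B_i$, and of nothing else. In such a cluster the ancestor is the point in $B_0$, say at time $u$. Its children must have type $k$, be born after $j\Delta$, and have only descendants of type $k$. These descendants are then automatically born after $j\Delta$. Therefore
$$\sum_{m\ge0}\pi_mz^m=\int_0^\Delta\nu_\ell e^{-\sigma_\ell}\exp\big(H_{\ell,k}(j\Delta-u)e^{-\sigma_k}Z(z)\big)\,du=a_\ell\int_{B_{j-1}}\exp\big(G_{\ell,k}(t)Z(z)\big)\,dt .$$
Substituting $z=xe^{-\gamma_{k,k}x}$ and identifying the coefficients of $x^i$, we obtain
\begin{equation}\label{key}
\int_{B_{j-1}}G_{\ell,k}(t)^i\,dt=\frac{i!}{a_\ell}\sum_{m=1}^i\pi_m\frac{(-m\gamma_{k,k})^{i-m}}{(i-m)!},\qquad i\ge1 .
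\end{equation}
So $\Lambda_f$ determines all the moments, and hence the law, of the bounded variable $G_{\ell,k}(U)$, where $U$ is uniform on $B_{j-1}$. The function $G_{\ell,k}$ is continuous and non-increasing. On $B_{j-1}$ it is thus the reversed and rescaled quantile function of this law. As $j,\ell,k$ are arbitrary, $\Lambda_f$ determines $g$ and $\gamma$. By Lemma~\ref{lem:sigma} it determines $\sigma$, and therefore $f$. \qed

\subsection{Proof of Theorem~\ref{th:coarse}}\label{sec:prcoarse}

We begin with an inequality that also serves for Theorem~\ref{th:fine}. Consider a block of consecutive bins of total duration $\tau\in[A,T]$. Let $\C$ be a finite family of $[-1,1]$-valued functions of the counts in the block, and let
$$d_\C(f,f')=\max_{\varphi\in\C}|\E_f\varphi-\E_{f'}\varphi| .$$
Assume that $\Pi(B(\e_T))\ge e^{-c_1T\e_T^2}$ and $T\e_T^2\ge1$. We use the test of Lemma~\ref{lem:test} and the lower bound on the denominator in Lemma~\ref{lem:den}. By Fubini's theorem, for all $\delta\in(0,1]$, all $w\ge1$ and all measurable $\F_T$,
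\begin{equation}\label{master}
\begin{split}
\E_0\big[\Pi\big(d_\C(f,f_0)>2\delta\text{ or }f\notin\F_T\,\big|\,Y\big)\big]\le{}&\frac Cw+2|\C|e^{-cT\delta^2/\tau^2}\\
&+e^{(c_1+w)T\e_T^2}\big(2e^{-cT\delta^2/\tau^2}+\Pi(\F_T^c)\big).
\end{split}
\end{equation}

If $\Delta<A$, we merge consecutive bins to obtain a width in $[A,2A)$, and we choose $\C$ to depend only on the merged counts. This changes $s_T$ by a bounded factor. So we may assume that $\Delta\ge A$. The main step is the following quantitative form of Theorem~\ref{th:id}.

\begin{lemma}\label{lem:stab}
Let $\Delta\ge A$, $p=A/\Delta$ and $n\ge4$. Take the window $B_{-1},\dots,B_n$ and let
$$\mathcal Z=\{z:\ |z_j^k-(1-p)|\le p\text{ for all }j,k\}.$$
There exist constants $c,C,C_1$, not depending on $n$, with the following property. If $f,f'\in\F_r$ and $\sup_{\mathcal Z}|\E_f[z^Y]-\E_{f'}[z^Y]|\le\delta\le e^{-C_1n}$, then, with $\eta=n\delta^{c/\log(2+\Delta)}$,
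$$|\nu-\nu'|+|\rho-\rho'|\le C\eta^{1/3},\qquad d_W(f,f')\le\frac Cn+(Cn)^n\eta^{1/3}.$$
\end{lemma}

\begin{proof}
We may assume that $\eta\le1$, since the left-hand sides are bounded.

\emph{Step 1: analytic continuation.} Let $z^{(j)}$ be equal to $z$ in bin $j$ and to $1$ in the other bins, and set
$$\Psi_f(z)=\Phi_f(z)-\sum_{j=-1}^n\Phi_f(z^{(j)}).$$
On the polydisc of radius $e^{t_0/2}$, \eqref{moment} shows that $\Phi_f$ is holomorphic and that $|\Phi_f|/\Delta\le Cn$. A cluster contributes to $\Psi_f$ only if it meets two bins of the window. It then has a point within distance $A$ of one of the $n+1$ inner boundaries, and its contribution is at most $2(1+|\xi|)e^{t_0|\xi|/2}$. Hence $|\Psi_f|\le Cn$ on the same polydisc, with no factor $\Delta$.

The set $\mathcal Z$ lies in the closed unit polydisc, so on $\mathcal Z$ we have $|\Phi_f(z)|\le\sum_{j,k}|1-z_j^k|\,\E_fY_j^k\le Cn$. It follows that $|e^{\Phi_f-\Phi_{f'}}-1|\le\delta e^{Cn}\le1/2$ on $\mathcal Z$, if $C_1$ is large. Since $\mathcal Z$ is connected and contains $z=1$, where $\Phi_f=\Phi_{f'}=0$, we get $|\Phi_f-\Phi_{f'}|\le2\delta e^{Cn}$ on $\mathcal Z$. Let $D$ denote either $(\Phi_f-\Phi_{f'})/\Delta$ or $\Psi_f-\Psi_{f'}$. As $z\in\mathcal Z$ implies $z^{(j)}\in\mathcal Z$, we have $|D|\le\delta^{1/2}$ on $\mathcal Z$ for $C_1$ large.

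Fix $z$ in the closed unit polydisc and consider
$$w\mapsto D\big((1-w)(1-p)+wz\big)\quad\text{on}\quad\mathcal U=\{w\in\mathbb C:{\rm dist}(w,[0,1])<t_0/4\}.$$
This function is holomorphic and bounded by $Cn$. It is bounded by $\delta^{1/2}$ when $|w|\le p/2$. Map $\mathcal U$ conformally onto the unit disc, fixing $0$. The image of $\mathcal U\cap\{|w|\le p/2\}$ contains the centred disc of radius $cp$, and the image of $1$ is a fixed interior point. Hadamard's three circles theorem gives $|D(z)|\le C\eta$.

A cluster with at most $n$ points that starts in $B_0$ lies in $B_0\cup\dots\cup B_{n-1}$. No cluster can jump over a bin. So, for the pattern $y$ of such a cluster, the coefficient of $z^y$ in $\Phi_f$ is exactly $\Lambda_f(y)$. If $y$ occupies at least two bins, it is also the coefficient of $z^y$ in $\Psi_f$. By Cauchy's inequalities,
\begin{equation}\label{patterns}
|\Lambda_f(y)-\Lambda_{f'}(y)|\le
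\begin{cases}C\Delta\eta&\text{for all such }y,\\ C\eta&\text{if $y$ occupies at least two bins.}\end{cases}
\end{equation}

\emph{Step 2: the finite-dimensional parameters.} By \eqref{small} and \eqref{patterns}, $|a_k-a_k'|+|\gamma_{k,k}-\gamma'_{k,k}|\le C\eta$. Let $\ell\ne k$. Let $\Delta q_m$ be the mass of the clusters that start in $B_0$ and consist of one point of type $\ell$ and $m$ points of type $k$. The point of type $\ell$ descends from a line of $i\ge0$ points of type $k$. Each point of this line, together with its other descendants, contributes a factor $z\exp(\gamma_{k,k}Z)=Z$ to the generating function. Hence
$$\sum_{m\ge0}q_mz^m=e^{\gamma_{\ell,k}Z}\Big(a_\ell+\sum_{i\ge1}a_kZ(\gamma_{k,k}Z)^{i-1}\gamma_{k,\ell}\Big).$$
With $b=a_k\gamma_{k,\ell}/a_\ell-\gamma_{k,k}$, this reads, for small $x$,
$$\frac{1-\gamma_{k,k}x}{a_\ell}\sum_{m\ge0}q_m\big(xe^{-\gamma_{k,k}x}\big)^m=e^{\gamma_{\ell,k}x}(1+bx).$$
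In the logarithm of the right-hand side, the coefficients of $x$ and $x^3$ are $\gamma_{\ell,k}+b$ and $b^3/3$. The left-hand side expresses them as fixed polynomials in the bounded quantities $\gamma_{k,k}$ and $q_m/a_\ell$, $m\le3$. By \eqref{patterns}, they change by at most $C\eta$ when $f$ is replaced with $f'$. Since $|b-b'|^3\le4|b^3-b'^3|$, we obtain $|\gamma-\gamma'|\le C\eta^{1/3}$. Lemma~\ref{lem:sigma} gives $|\sigma-\sigma'|\le C\eta^{1/3}$, and the first claim follows.

\emph{Step 3: the interaction functions.} Write $G=G_{\ell,k}$, $G'=G'_{\ell,k}$, and use \eqref{key} with $j=1$. For $1\le m<n$, we have $\pi_m\le A/r$, and $\pi_m$ is a sum over at most $2^{(K+1)n}$ patterns, each of which occupies at least two bins. Using \eqref{patterns} and $(Cm)^{i-m}/(i-m)!\le e^{Cm}$, we get
$$\Big|\int_0^A(G^i-G'^i)\Big|\le(Cn)^n\eta,\qquad i<n .$$
Both functions are non-increasing with values in $[0,A/r]$. Kantorovich duality on the line therefore gives
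$$\int_0^A|G-G'|=\sup_\psi\int_0^A\big(\psi(G)-\psi(G')\big),$$
where $\psi$ ranges over the $1$-Lipschitz functions on $[0,A/r]$ that vanish at $0$. By Jackson's theorem, $\psi$ is uniformly within $C/n$ of a polynomial of degree less than $n$. This polynomial is bounded by $C$ on $[0,A/r]$, so its coefficients are bounded by $C^n$. Thus $\int|G-G'|\le C/n+(Cn)^n\eta$. As $H_{\ell,k}=e^{\sigma_k}G_{\ell,k}$, the second claim follows.
\end{proof}

We return to the theorem. Take $\delta=T^{-\alpha/2}$ and $n=\lfloor\kappa s_T/\log s_T\rfloor$, with $\kappa>0$ small. The window of Lemma~\ref{lem:stab} is a block of duration $\tau=(n+2)\Delta=T^{o(1)}$. Let $\C$ consist of the real and imaginary parts of $z^Y$, for $z$ in a minimal $(\delta/\tau)$-net of $\mathcal Z$ for the supremum norm. Then $\log|\C|\lesssim\log^2T$, whereas $T\delta^2/\tau^2=T^{1-\alpha-o(1)}$ and $T\e_T^2=T^{1-2\alpha}$. So the right-hand side of \eqref{master}, with $w=\log T$ and $\F_T=\F_r$, tends to $0$.

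The map $z\mapsto\E_f[z^Y]$ is $C\tau$-Lipschitz on $\mathcal Z$, and $n=o(\log T)$. If $d_\C(f,f')\le3\delta$, Lemma~\ref{lem:stab} thus applies with $C\delta$ in place of $\delta$. It gives $\eta\le e^{-cs_T}$ for large $T$, where $c$ does not depend on $\kappa$. Also $(Cn)^n\le e^{2\kappa s_T}$ for large $T$. For $\kappa$ small enough, we conclude that
\begin{equation}\label{impl1}
d_\C(f,f')\le3\delta\quad\Longrightarrow\quad|\nu-\nu'|+|\rho-\rho'|\le e^{-cs_T}\quad\text{and}\quad d_W(f,f')\le C\frac{\log s_T}{s_T}.
\end{equation}
This proves the first statement. The second follows from Lemma~\ref{lem:interp}. \qed

\subsection{Proof of Theorem~\ref{th:fine}}\label{sec:prfine}

Write $J=J_T$, and take $c_0\le A$. Let $m=\lceil A/\Delta\rceil$ and consider the block $B_0,\dots,B_{4m-1}$, whose duration lies in $[4A,8A]$. Split the lags $1,\dots,m$ into consecutive groups of size $q=\lfloor c_0/(J\Delta)\rfloor\ge1$, the last group being possibly smaller. Let $\Sigma$ be the set of $s\in\{-1,1\}^m$ that are constant on each group, so that $\log|\Sigma|\lesssim J$. The family $\C$ consists of the following functions.
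\begin{itemize}
\item $\varphi_0$ is the indicator that the block is empty.
\item $\varphi_k$ is the indicator that the block contains exactly one point, of type $k$, in a bin $B_i$ with $m\le i<2m$.
\item For $s\in\Sigma$, $\varphi_{\ell,k,s}$ equals $s_j$ if the block contains exactly two points, one of type $\ell$ in a bin $B_i$ with $m\le i<2m$ and one of type $k$ in $B_{i+j}$ with $1\le j\le m$. It equals $0$ otherwise.
\end{itemize}
On these events the first and last $m$ bins are empty, so every cluster that meets the block is contained in it. Two points form either two clusters or a parent--child pair. Let $v=\E_f\varphi_0$, which is bounded below by \eqref{moment}, and let $\tilde s(t)=\sum_{j=1}^ms_j(1-|t/\Delta-j|)_+$. Since the clusters form a Poisson process,
$$\E_f\varphi_k=v\,m\Delta\,a_k,\qquad\E_f\varphi_{\ell,k,s}=v\,m\Delta\,a_\ell\Big(a_k\Delta\sum_{j=1}^ms_j+\int_0^Ag_{\ell,k}\,\tilde s\Big).$$
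Consequently,
\begin{equation}\label{linear}
|a-a'|+\max_{\ell,k,s}\Big|\int_0^A(g_{\ell,k}-g'_{\ell,k})\,\tilde s\Big|\le C\,d_\C(f,f').
\end{equation}

We claim that, for $c_0$ small enough,
\begin{equation}\label{norming}
\|S\|_1\le2\max_{s\in\Sigma}\int_0^AS\,\tilde s\qquad\text{for all }S\in\mathcal S_{2J}.
\end{equation}
On the group whose first lag is $j$, let $s$ be the sign of $S(j\Delta\wedge A)$, with an arbitrary choice at a zero. Then $|\tilde s|\le1$. Moreover $S\tilde s=|S|$, except within distance $(q+1)\Delta\le2c_0/J$ of an endpoint of a cell or of a sign change of $S$. In each cell this exceptional set has length at most $4(\lceil\beta\rceil+1)c_0/J$, while the cell has length at least $A/(2J)$. The supremum of $|S|$ on a cell is at most a constant, depending on $\lceil\beta\rceil$, times its average. So for small $c_0$ the exceptional set carries at most a quarter of $\|S\|_1$. This proves \eqref{norming}.

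Let $f\in\F_T$ and $f'\in\F_r(\beta,L)$. A regular partition with at most $J$ cells has a regular refinement with between $J$ and $2J$ cells. Taylor's formula on this refinement shows that $g_{\ell,k}-g'_{\ell,k}$ is within $\L_1$-distance $C(\e_T+J^{-\beta})\lesssim\e_T$ of $\mathcal S_{2J}$. By \eqref{linear}, \eqref{norming} and Lemma~\ref{lem:sigma},
\begin{equation}\label{impl2}
\|f-f'\|_1\le C\big(d_\C(f,f')+\e_T\big).
\end{equation}
We may assume that $w_T\e_T\le1$. Note that $T\e_T^2\gtrsim J\to\infty$. Apply \eqref{master} with $\delta=\sqrt{w_T}\,\e_T$ and $w=\min(\sqrt{w_T},u_T/2)$. Its right-hand side tends to $0$, and \eqref{impl2} with $f'=f_0$ concludes the proof. \qed

\subsection{Construction of tests}

For $\varphi\in\C$, let $\hat\varphi$ be the average of $\varphi$ over the first $\lfloor T/\tau\rfloor$ disjoint blocks of $[0,T]$. The next lemma is a bounded differences inequality for the Poisson process of clusters, in the spirit of \citet{Wu00}.

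\begin{lemma}\label{lem:test}
For $f\in\F_r$, $\varphi\in\C$ and $0<\delta\le1$,
$$\P_f\big(|\hat\varphi-\E_f\varphi|>\delta\big)\le2e^{-cT\delta^2/\tau^2}.$$
Hence the test $\phi=\1\{\max_{\C}|\hat\varphi-\E_0\varphi|>\delta\}$ satisfies $\E_0\phi\le2|\C|e^{-cT\delta^2/\tau^2}$, and $\E_f[1-\phi]\le2e^{-cT\delta^2/\tau^2}$ whenever $d_\C(f,f_0)>2\delta$.
\end{lemma}

\begin{proof}
Adding one point to $N$ changes $F=\lfloor T/\tau\rfloor\hat\varphi$ by at most $2$. Write the process of clusters as the superposition of $M$ independent Poisson processes with intensity $Q_f/M$. Let $S_i$ be the number of points that the $i$th process puts in $[0,T]$, and let $\bar S_i=S_i+\E S_i$. Reveal these processes one at a time. The increments $D_i$ of the Doob martingale of $F$ satisfy $|D_i|\le2\bar S_i$, so
$$\E\big[e^{\theta D_i}\,\big|\,\text{the first $i-1$ processes}\big]\le1+2\theta^2\,\E\big[\bar S_1^2e^{2|\theta|\bar S_1}\big].$$
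The variable $S_1$ is compound Poisson. For $|\theta|\le t_0/4$, as $M\to\infty$,
$$M\,\E\big[\bar S_1^2e^{2|\theta|\bar S_1}\big]\to\int\xi([0,T])^2e^{2|\theta|\xi([0,T])}\,dQ_f(\xi)\le CT$$
by \eqref{moment}. Therefore $\E_fe^{\theta(F-\E_fF)}\le e^{CT\theta^2}$. Markov's inequality with $\theta=\pm c\delta/\tau$ gives the bound.
\end{proof}

\subsection{Control of the denominator}

\begin{lemma}\label{lem:den}
For $f_0,f\in\F_r$,
\begin{equation}\label{KL}
\E_0\Big[\log\frac{p_{f_0}(Y)}{p_f(Y)}\Big]\le C\big(1+T\|f-f_0\|_2^2\big).
\end{equation}
If $\Pi(B(\e_T))\ge e^{-c_1T\e_T^2}$ and $T\e_T^2\ge1$, then for all $w\ge1$,
$$\P_0\Big(\int\frac{p_f(Y)}{p_{f_0}(Y)}\,d\Pi(f)<e^{-(c_1+w)T\e_T^2}\Big)\le\frac Cw .$$
\end{lemma}

\begin{proof}
By \eqref{moment}, $[-A,0)$ is empty with $\P_f$-probability at least $e^{-C}$. Given this event, $N$ has on $[0,T]$ the law $\P_f^\emptyset$ of the process started from an empty past, whose intensities we denote by $\lambda^{k,\emptyset}_t(f)$. So $p_f\ge e^{-C}p_f^\emptyset$, where $p_f^\emptyset$ is the probability of the counts under $\P_f^\emptyset$.

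The Kullback--Leibler divergence is convex and decreases under binning. The left-hand side of \eqref{KL} is thus at most $C$ plus the expected divergence between the $\P_0$-law of $N$ on $[0,T]$ given the past and $\P_f^\emptyset$. As $x\log(x/y)-x+y\le(x-y)^2/y$, this expected divergence is at most
$$\frac1r\sum_k\int_0^T\E_0\big(\lambda_t^k(f_0)-\lambda_t^{k,\emptyset}(f)\big)^2dt .$$
The intensities have bounded second moments by \eqref{moment}, so $[0,A]$ contributes at most $C$. For $t>A$ we have $\lambda_t^{k,\emptyset}(f)=\lambda_t^k(f)$. As in \citet{DRR20}, split $dN^\ell$ into its compensator and a martingale. The Cauchy--Schwarz inequality and the martingale isometry give
$$\E_0\Big(\int_{t-A}^{t^-}\psi(t-u)\,dN^\ell_u\Big)^2\le2\|\psi\|_2^2\Big(A\,\E_0[\lambda_0^\ell(f_0)^2]+\E_0[\lambda_0^\ell(f_0)]\Big).$$
With $\psi=h_{\ell,k}-h^0_{\ell,k}$, this proves \eqref{KL}.

By Jensen's inequality, the integral in the second claim is at least $\Pi(B(\e_T))e^{-V}$, where $V$ is the $\Pi$-average of $\log(p_{f_0}/p_f)$ over $B(\e_T)$. The negative part of $\log(p_{f_0}/p_f)$ has $\P_0$-mean at most $1$. Hence $\E_0V_+\le CT\e_T^2$, and Markov's inequality applies.
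\end{proof}

\subsection{Proof of Theorem~\ref{th:minimax}}

\subsubsection{Upper bounds}

Choose $\hat f$, in a countable $d_\C$-dense subset of $\F_r(\beta,L)$, that minimizes $\max_\C|\hat\varphi-\E_{\hat f}\varphi|$ up to $\delta$. By Lemma~\ref{lem:test}, $d_\C(\hat f,f)\le3\delta$ outside an event of $\P_f$-probability at most $2|\C|e^{-cT\delta^2/\tau^2}$.

For (a), take the family $\C$ of Section~\ref{sec:prfine} with $\e_T=T^{-\beta/(2\beta+1)}+\Delta^\beta$ and $J=\lfloor c_0\e_T^{-1/\beta}\rfloor$. Let $\delta$ be a large multiple of $\e_T$. For $c_2$ large, $\F_T$ contains $\F_r(\beta,L)$, so \eqref{impl2} applies. For (b) and (c), take $\C$ and $\delta$ as in Section~\ref{sec:prcoarse}, and use \eqref{impl1} and Lemma~\ref{lem:interp}. In each case the exceptional event has probability at most $e^{-T^c}$ and the loss is bounded. This gives the upper bounds.

\subsubsection{Lower bounds valid in every dimension}

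We set all $\nu_k=1$ and let $h=h_{1,1}$ be the only non-null function, with $\rho=\int h\le e^{-3}$. The other components are independent Poisson processes and play no role. Fix a smooth non-null function $\psi\ge0$ with compact support in $(0,1)$. For $s\in\R^{J+1}$ let
$$P_s(x)=\sum_{i=0}^J(s_i)_+\,\psi\big((J+1)x-i\big).$$
Below, $\kappa>0$ is a constant small enough for the parameters to lie in $\F_r(\beta,L)$ and to satisfy $\rho\le e^{-3}$.

The bound $R\gtrsim T^{-\beta/(2\beta+1)}$ is standard. Take $J=\lceil T^{1/(2\beta+1)}\rceil$ and $h(t)=\kappa J^{-\beta}P_s(t/A)$ with $s\in\{0,1\}^{J+1}$. The Varshamov--Gilbert lemma provides $e^{cJ}$ such functions at mutual $\L_1$-distances $\gtrsim J^{-\beta}$. By \eqref{KL} their divergences are at most $C(1+\kappa^2J)$. For small $\kappa$, Fano's lemma applies \citep[Chapter~2]{T09}.

For the other bounds we use two hypotheses. If the laws of $Y$ under two parameters are at total variation distance $o(1)$, then $R$ is at least a constant times the $\L_1$-distance between these parameters. We rely on two facts.

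First, the size $W$ of a cluster has the Borel distribution, so that $i\,\P(W=i)=e^{-\rho i}\rho^{i-1}i^i/i!\le(e\rho)^{i-1}$. The probability that a cluster with more than $m$ points meets $[0,T]$ is therefore at most
\begin{equation}\label{big}
T\,\E[W\1_{W>m}]\le2T(e\rho)^m .
\end{equation}
When this is $o(1)$, we may delete all such clusters.

Second, by the Borsuk--Ulam theorem, any continuous map from the unit sphere of $\R^{J+1}$ to $\R^J$ takes the same value at some pair $s,-s$. For this pair, $\|P_s-P_{-s}\|_1=\|\psi\|_1\sum_i|s_i|/(J+1)\ge c/J$.

\medskip
\emph{Fine bins: $\Delta\le T^{-\alpha}$.} Let $h_s(t)=\kappa\Delta^\beta P_s(\{t/\Delta\})$ on $[0,A]$, where $\{\cdot\}$ is the fractional part. Then $\rho\lesssim T^{-\alpha\beta}$, so \eqref{big} is $o(1)$ for the constant $m=\lceil2/(\alpha\beta)\rceil$. If $y$ has $i\le m$ points, $\Lambda(y)$ is a linear combination, with coefficients not depending on $s$, of the quantities
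$$e^{-i\rho}\int_{[0,1]^i}\prod_{v\to v'}h_s\big(\Delta(j_{v'}-j_v+u_{v'}-u_v)\big)\,du .$$
Here the product runs over the edges of a rooted tree with $i$ vertices, and $j_v$ is the bin of the vertex $v$. Let $M=\lfloor A/\Delta\rfloor$. The function $x\mapsto h_s(\Delta(j+x))$ on $(-1,1)$ vanishes unless $0\le j\le M+1$. By periodicity it is the same for all $1\le j\le M-1$. So each edge carries one of four functions, and the number of distinct quantities above is bounded by some $J$ that depends only on $m$. Choose $s$ such that they agree for $h_s$ and $h_{-s}$. After deletion of the large clusters, the counts have the same law under both parameters. Since $\|h_s-h_{-s}\|_1\gtrsim\Delta^\beta$, this completes (a).

\medskip
\emph{Fixed bins: $\alpha\le\Delta\le1/\alpha$.} Let $m=\lceil\log T\rceil$, so that \eqref{big} is $o(1)$. Take $J=m^2$, $b=(A\wedge\alpha)/m$ and $h_s(t)=\kappa(b/J)^\beta P_s(t/b)$. A cluster with at most $m$ points occupies at most two adjacent bins. So there are at most $J$ patterns of such clusters starting in $B_0$. Choose $s$ such that their masses agree for $h_s$ and $h_{-s}$. This yields $R\gtrsim(b/J)^{\beta+1}\asymp(\log T)^{-3(\beta+1)}$.

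\medskip
\emph{Very coarse bins: $\Delta\ge T^\alpha$.} Let $m=\lceil\log T\rceil$, $n=\lceil3/\alpha\rceil$, $J=n^2$ and $h_s(t)=\kappa P_s(t/A)$. For large $T$ we have $mA\le\Delta$. The patterns $(y_0,y_1)$ of the clusters with at most $m$ points that start in $B_0$ then define a measure $\Lambda_s$ on $\mathbb N^2$, of mass at most $\Delta$. Choose $s$ such that $\zeta=\Lambda_s-\Lambda_{-s}$ satisfies
\begin{equation}\label{binom}
\sum_y\zeta(y)\binom{y_0}{i_0}\binom{y_1}{i_1}=0,\qquad0\le i_0,i_1<n .
\end{equation}
Clusters with a single point have mass $\Delta e^{-\rho}\ge\Delta/2$ per bin. So the counts are a sum of independent terms: a variable with law $\mu={\rm Poisson}(\Delta/2)$ in each bin, and a compound Poisson vector for each pair of adjacent bins. The L\'evy measures of this vector under the two parameters differ by $\zeta$, which has total mass zero. Differentiating along the segment that joins these L\'evy measures, we see that the two laws of the vector differ by the convolution of $\zeta$ with a probability measure. Replace the vectors one at a time. The total variation distance between the laws of the counts is then at most $(2T/\Delta)\|\zeta*(\mu\otimes\mu)\|_{\ell_1}+o(1)$.

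Let $\nabla=\delta_1-\delta_0$, where $\delta_y$ is a Dirac mass, so that $\delta_y=\sum_i\binom yi\nabla^{*i}$. The ratio $(\nabla^{*i}*\mu)/\mu$ is a Charlier polynomial, with squared $\L_2(\mu)$-norm $i!\,(2/\Delta)^i$. Hence $\binom yi\|\nabla^{*i}*\mu\|_{\ell_1}\le x^i$ for $y\le m$, where $x=m\sqrt{2/\Delta}\to0$. By \eqref{binom},
$$\|\zeta*(\mu\otimes\mu)\|_{\ell_1}\le2\Delta\sum_{i_0\vee i_1\ge n}x^{i_0+i_1}\le C\Delta x^n .$$
As $Tx^n\to0$ and $J$ is a constant, $R\gtrsim1$. If $\log(2+\Delta)$ is not $o(\log T)$, this applies along a subsequence for some $\alpha>0$. This completes (c).

\subsubsection{The sharp lower bound for fixed bins}

Let $K\ge2$, $\alpha\le\Delta\le1/\alpha$ and $b=A\wedge\alpha$. We set all $\nu_k=1$ and let $h=h_{1,2}$ be the only non-null function. It is supported by $[0,b]$, with $\rho=\int h\le1$. Write $F(t)=\int_0^th$. Consider the pattern with a point of type 1 in $B_0$, $i_0$ children in $B_0$ and $i_1$ children in $B_1$. Its mass is
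$$\frac{e^{-\rho}}{i_0!\,i_1!}\int_0^\Delta F(t)^{i_0}(\rho-F(t))^{i_1}\,dt .$$
Let $n=\lceil2\log T/\log\log T\rceil$. A cluster with more than $n$ children meets $[0,T]$ with probability at most $(T+A)/n!=o(1)$. It is therefore enough to find admissible functions $h,\tilde h$, with the same integral and with primitives $F,\tilde F$, such that
\begin{equation}\label{goal}
\int_0^bF^i=\int_0^b\tilde F^i\quad\text{for }i\le n,\qquad\|h-\tilde h\|_1\gtrsim\e:=n^{-\beta/(\beta+1)} .
\end{equation}
We let $h$ be equal to $\e$ on an interval. The function $F$ compresses this interval by the factor $\e$, which hides oscillations of frequency $n\e$ from polynomials of degree $n$. Set $q=n\e=n^{1/(\beta+1)}$, so that $\e q^\beta=1$, and $d=\lceil\beta\rceil$. We call a quantity \emph{negligible} if it is $O(n^{-j})$ for every $j$. In this subsection, primes denote derivatives.

\medskip
\emph{The function $h$.} Fix intervals $I_1=[t_*-\kappa,t_*+\kappa]$ and $I_2=[t_*-2\kappa,t_*+2\kappa]\subset(0,b)$. Fix smooth functions $h_*,\chi\ge0$ with compact support in $(0,b)$, such that $h_*=0$ and $\chi=1$ on $I_2$. We require that $h_*$ has positive mass on both sides of $I_2$, that $\|h_*\|_\infty\le1/2$, and that its H\"older norm is at most $L/2$. Let $h=h_*+\e\chi$ and $x_*=F(t_*)$. Then $F(t)=x_*+\e(t-t_*)$ on $I_2$, and $[x_*-b_0,x_*+b_0]\subset(0,\rho)$ for a constant $b_0>0$.

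\medskip
\emph{A localized function orthogonal to polynomials.} Write $x=x_*+b_0\cos\theta$ with $\theta\in[0,\pi]$. Let
$$u(\theta)=\psi_0\big((\theta-\pi/2)/\e\big)\cos(3n\theta),$$
where $\psi_0$ is smooth, non-null and supported by $[-\kappa/b_0,\kappa/b_0]$. Let $u_0$ be the sum of the terms of order at most $2n$ in the cosine series of $u$. By integration by parts, their coefficients are $O(q^{-j})$ for every $j$, hence negligible. Define
$$\varphi_1(x)=(\sin\theta)^{2d+3}u(\theta),\qquad\varphi_2(x)=(\sin\theta)^{2d+3}u_0(\theta),\qquad\varphi=\varphi_1-\varphi_2,$$
extended by zero outside $[x_*-b_0,x_*+b_0]$. For large $n$, these functions have three properties.
\begin{itemize}
\item If $P$ is a polynomial of degree at most $n$, then
$$\int\varphi P=b_0\int_0^\pi(u-u_0)(\sin\theta)^{2d+4}P(x_*+b_0\cos\theta)\,d\theta=0 .$$
Indeed, $u-u_0$ is multiplied by a cosine polynomial of degree at most $n+2d+4\le2n$.
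\item $\varphi_1$ is supported by $F(I_1)$, and $\|\varphi_1^{(i)}\|_\infty\le Cn^i$ for $i\le d+1$. It has at least $cq$ oscillations of amplitude at least $c$, so $\int|\varphi_1'|\gtrsim q$.
\item $\varphi_2$ is negligible in $C^{d+1}(\R)$. Indeed, with $w=\cos\theta$, it is $(1-w^2)^{d+3/2}$ times a combination of Chebyshev polynomials of degree at most $2n$. The $i$th derivatives of these polynomials are bounded by $(2n)^{2i}$ on $[-1,1]$.
\end{itemize}

\emph{The function $\tilde h$.} For a small constant $\eta>0$, let
$$S(t)=t+\frac\eta q\,\varphi(F(t)).$$
For $0\le i\le d+1$, the $i$th derivative of $S(t)-t$ is bounded by $C\eta q^{i-1}$, and it is negligible outside $I_1$. So $S$ is an increasing diffeomorphism of $[0,b]$, equal to the identity near both endpoints, and $S(I_1)\subset I_2$. Let $V=S^{-1}$. Apply the formula for the derivatives of an inverse function to $x\mapsto qS(x/q)$. It shows that $V(t)-t$ satisfies the same bounds, and that its derivatives up to order $d+1$ are negligible outside $S(I_1)$.

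Set $\tilde F=F\circ V$ and $\tilde h=\tilde F'=(h\circ V)V'\ge0$. Then $\int\tilde h=\rho$, and for $i\le n$,
$$\int_0^b\tilde F^i=\int_0^bF^iS'=\int_0^bF^i+\frac\eta q\int_0^\rho x^i\varphi'(x)\,dx=\int_0^bF^i .$$
On $S(I_1)$ we have $\tilde h-h=\e(V'-1)$, and elsewhere $\tilde h-h$ is negligible in $C^d$. Thus $\|(\tilde h-h)^{(i)}\|_\infty\le C\eta\e q^i$ for $i\le d$. By interpolation, the H\"older norm of $\tilde h-h$ is at most $C\eta\e q^\beta=C\eta$. Both parameters therefore lie in $\F_r(\beta,L)$ when $\eta$ is small and $n$ is large. Finally,
$$\|\tilde h-h\|_1\ge\e\int_{S(I_1)}|V'-1|=\e\int_{I_1}|1-S'|=\frac{\e\eta}q\int_{F(I_1)}|\varphi'|\gtrsim\e .$$
This proves \eqref{goal} and completes (b). By Lemma~\ref{lem:interp}, the two parameters are also at $d_W$-distance $\gtrsim\e^{(\beta+1)/\beta}=1/n$. \qed

\subsection{Technical lemmas}

\begin{lemma}\label{lem:moment}
The matrix $(I-\rho)^{-1}$ is bounded on $\F_r$, and \eqref{moment} holds for some $t_0>0$.
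\end{lemma}

\begin{proof}
The matrices with entries in $[0,A/r]$ and spectral radius at most $1-r$ form a compact set, which gives the first claim. Let $v=(I-\rho)^{-1}\1$, so that $1\le v_\ell\le C$ and $\rho v=v-\1$. Consider a cluster with an ancestor of type $\ell$. Let $W^\ell$ be its size, let $W_i^\ell$ be its number of points up to generation $i$, and let $\theta_\ell^{(i)}=\log\E e^{tW_i^\ell}$. Then $\theta_\ell^{(0)}=t$ and
$$\theta_\ell^{(i+1)}=t+\sum_k\rho_{\ell,k}\big(e^{\theta_k^{(i)}}-1\big).$$
If $\theta^{(i)}\le2tv$, then $\theta_\ell^{(i+1)}\le t+2t(v_\ell-1)+Ct^2\le2tv_\ell$ for small $t>0$. Hence $\E e^{tW^\ell}\le C$. By translation invariance, the left-hand side of \eqref{moment} equals $|I|\sum_\ell\nu_\ell\E[W^\ell e^{t_0W^\ell}]$. Take $t_0=t/2$.
\end{proof}

\begin{lemma}\label{lem:sigma}
On $\F$, the matrix $\gamma$ determines $\sigma$. On $\F_r$, $|\sigma-\sigma'|\le C|\gamma-\gamma'|$.
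\end{lemma}

\begin{proof}
We have $\sigma_\ell=\sum_k\gamma_{\ell,k}e^{\sigma_k}$ and, by convexity, $\gamma_{\ell,k}(e^{\sigma'_k}-e^{\sigma_k})\ge\rho_{\ell,k}(\sigma'_k-\sigma_k)$. Therefore, coordinatewise,
$$(I-\rho)(\sigma'-\sigma)\ge-|\gamma-\gamma'|\,e^{|\sigma'|}\,\1 .$$
Multiply by $(I-\rho)^{-1}$, whose entries are non-negative. Then exchange the roles of $f$ and $f'$.
\end{proof}

\begin{lemma}\label{lem:interp}
For $f,f'\in\F_r(\beta,L)$, $\sum_{\ell,k}\|h_{\ell,k}-h'_{\ell,k}\|_1\le C\,d_W(f,f')^{\beta/(\beta+1)}$.
\end{lemma}

\begin{proof}
Split $[0,A]$ into $J$ equal cells. On each cell, $H_{\ell,k}-H'_{\ell,k}$ is uniformly within $CJ^{-\beta-1}$ of a Taylor polynomial of degree $\lceil\beta\rceil$, and their derivatives are within $CJ^{-\beta}$ of each other. On the cell, the $\L_1$-norm of the derivative of this polynomial is at most $CJ$ times its own $\L_1$-norm. Hence $\|h_{\ell,k}-h'_{\ell,k}\|_1\le C(J\,d_W(f,f')+J^{-\beta})$. It remains to optimize over $J\ge1$.
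\end{proof}

\subsection{Proofs of results of Section~\ref{sec:priors}}

\subsubsection{Proof of Corollary~\ref{cor:net}}

The $\e$-entropy of $\F_r(\beta,L)$ is $O(\e^{-1/\beta})$, so $\Pi(B(\e))\ge\exp(-C\e^{-1/\beta})$ for $\e\le1$. Theorem~\ref{th:coarse} applies with $\alpha=\beta/(2\beta+1)$. When $\Delta\to0$, Theorem~\ref{th:fine} applies with $\e_T=T^{-\beta/(2\beta+1)}+\Delta^\beta$ and $J_T=\lfloor c_0\e_T^{-1/\beta}\rfloor$, since $\Pi(\F_T^c)=0$ for $c_2$ large. \qed

\subsubsection{Proof of Corollary~\ref{cor:hist}}

Let $J_*=\min(\lceil(T/\log T)^{1/(2\beta+1)}\rceil,J_{\max})$. Consider the event that each histogram has $J_*$ cells, that its heights are within $1/T$ of the values of $h^0_{\ell,k}$ at the midpoints, and that each $\nu_k$ is within $1/T$ of $\nu_k^0$. On this event $\|f-f_0\|_2\lesssim J_*^{-\beta}$, and ${\rm Sp}(\rho)\le1-r$ for large $T$. Its prior probability is at least $e^{-CJ_*\log T}$.

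If $J_{\max}=\infty$, Theorem~\ref{th:coarse} thus applies with any $\alpha<\beta/(2\beta+1)$. In the second case, condition (i) of Theorem~\ref{th:fine} holds when $\e_T$ is a large multiple of the announced rate. Take $J_T=\min(\lfloor T\e_T^2\rfloor,J_{\max})$. The event ${\rm Sp}(\rho)\le1-r$ has probability bounded below before conditioning. So the Poisson tail gives $\Pi(\F_T^c)\le e^{-cT\e_T^2\log T}$, which is condition (ii). \qed

\end{document}
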